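\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short derivation of the common ancestor type distribution\\ of a $\Lambda$-Wright-Fisher process with selection and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baake, Lenz and Wakolbinger expressed the type distribution of the common ancestor in a two-type $\Lambda$-Wright-Fisher population as a series whose coefficients solve a linear system. We give a short proof of their theorem. The idea is to trace the ancestor of the \emph{winner} of a sample, that is, of its first fit member, or of its last member if none is fit. By exchangeability, conditioning on the most recent event in the ancestral selection graph changes nothing in this problem but the sample size. This yields the series. The linear system is the balance of probability flux for the resulting Markov chain, and uniqueness follows from a maximum principle. No lookdown construction, immune line or Siegmund dual is needed.
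\end{abstract}

\section{Introduction}

We study a large population with a fit and an unfit type, subject to selection, two-way mutation, and reproduction events in which one parent may replace a positive fraction of the population. In the long run, everybody descends from a single member of today's population. The question is how likely this \emph{common ancestor} is to be fit, given that the fit type currently has frequency $x$.

For the Wright-Fisher diffusion, Fearnhead \cite{Fearnhead} and Taylor \cite{Taylor} found that this probability is a series $h(x)=\sum_{n\ge0}x(1-x)^na_n$, with a recursion for the $a_n$. Lenz, Kluth, Baake and Wakolbinger \cite{LKBW} explained the series by means of the \emph{ancestral selection graph (ASG)} of Krone and Neuhauser \cite{KN}. They place its lines on levels, prune it at mutations, and keep track of an \emph{immune line}, which is exempt from pruning and obeys its own relocation rules. An induction along the graph locates the true ancestor, and the $a_n$ turn out to be the equilibrium tail probabilities of the number $L$ of lines in this \emph{pruned lookdown ASG}.

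Baake, Lenz and Wakolbinger \cite{BLW} extended the result to multiple mergers. They take the series from the induction of \cite{LKBW}, obtain the equations for the $a_n$ from a pathwise Siegmund dual of $L$, and prove uniqueness by optional stopping for the dual. Cordero, Hummel and Schertzer \cite{CHS} verify a duality of this kind by a generator calculation, and Cordero and M\"ohle \cite{CM} solve the equations in a number of cases. The later treatments of the series \cite{Cordero,BW,BEH} continue to rely on the pruned lookdown ASG and its immune line.

Our purpose is to prove the theorem of \cite{BLW}, in full generality, without these constructions. For a single sampled individual, a decomposition according to the most recent event does not close, because a selective event forces one to compare two potential parents. We therefore compare $n$ individuals from the outset, and ask for the ancestor of the \emph{winner} among them. For this question the decomposition does close, and it is the backward equation of $L$. The type of the last individual has no influence on who wins, which accounts for the exemption of one line from pruning. Exchangeability makes it unnecessary to remember which line that is.

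This argument (Proposition~\ref{prop:winner}) is, to our knowledge, new. Its ingredients have predecessors. The chain $L$, the ranking of the incoming before the continuing branch, and the idea of discarding lines at mutations are due to \cite{LKBW,BLW}. Choosing the first fit member of a group appears, as a mechanism of selection, in the fittest-type-wins model of \cite{BEH}. In the diffusion case, the recursion was derived directly from the generator of $L$ in \cite{LKBW}. We do this for general $\Lambda$, using an identity of H\'enard \cite{Henard} whose short proof we include. Beyond elementary Markov chain theory, the only result we use without proof is Foster's criterion.

Section~\ref{sec:model} sets up the model and states the theorem. Section~\ref{sec:winner} establishes the series, and Section~\ref{sec:flux} characterises its coefficients.

\section{Model and main result}\label{sec:model}

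Individuals are of type $0$ (fit) or type $1$ (unfit). The model is specified by a probability measure $\Lambda$ on $[0,1]$, a selective advantage $\sigma\ge0$, and mutation rates $\theta\nu_0$ and $\theta\nu_1$, where $\theta,\nu_0,\nu_1\ge0$ and $\nu_0+\nu_1=1$. We write $\mathbb N=\{1,2,\dots\}$ and, with $0^0=1$,
\[
\lambda_{b,j}:=\int_{[0,1]}z^{j-2}(1-z)^{b-j}\,\Lambda(dz),\qquad 2\le j\le b.
\]

As in \cite{BLW}, the common ancestor is defined through the \emph{$\Lambda$-ASG}, a system of lines that evolves in backward time $r$. While there are $b$ lines,
\begin{itemize}
\item every set of $j\ge2$ lines merges into one line at rate $\lambda_{b,j}$;
\item every line splits into an \emph{incoming} and a \emph{continuing} branch at rate $\sigma$;
\item every line is marked by a mutation to type $0$ (\emph{beneficial}) at rate $\theta\nu_0$, and by a mutation to type $1$ (\emph{deleterious}) at rate $\theta\nu_1$.
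\end{itemize}
The number $K_r$ of lines is dominated by a Yule process, so a bounded time interval contains only finitely many events. The graph is \emph{exchangeable}: its law does not depend on the labelling of the starting lines. It is also \emph{consistent}: the part that emanates from $m$ of the starting lines is a $\Lambda$-ASG started from $m$ lines. The first property is evident from the rates. The second holds because $\lambda_{b,j}=\lambda_{b+1,j}+\lambda_{b+1,j+1}$, and because the other events strike the lines independently.

Fix $x\in[0,1]$, the frequency of type $0$ in the old population. At the old end of a piece of the graph, give each line type $0$ with probability $x$ and type $1$ otherwise, independently of each other and of the graph. Types then travel forward in time. A mutation resets the type of its line. At a merger, the single older line is the parent of all participating lines. At a branching, the parent is the incoming branch if that has type $0$, and the continuing branch if not. Offspring inherit the type of the parent. Following parents backward, every line has a unique true ancestor at the old end. We call the type assigned to this ancestor the \emph{root type} of the line.

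\begin{assumption}\label{ass}
We have $0\le\sigma<\sigma^*:=\int_{[0,1]}-\log(1-z)\,z^{-2}\,\Lambda(dz)$, where the integrand is $+\infty$ at $z=0$ and $z=1$.
\end{assumption}

Under this assumption $K$ is positive recurrent, or absorbed in $1$ if $\sigma=0$ (see \cite{Foucart}, or Lemma~\ref{lem:rec} below). Hence there is a stationary $\Lambda$-ASG. Almost surely it has \emph{bottlenecks}, that is, instants with only one line, at arbitrarily large forward times $t$. Assign types at time $t=0$. The true ancestral line of a bottleneck runs through all earlier bottlenecks, so these ancestral lines fit together to a single \emph{immortal line} on $[0,\infty)$.

\begin{definition}[Common ancestor type distribution]
Let $h(x)$ denote the probability that the immortal line has type $0$ at time $0$, when the types at time $0$ are assigned with frequency $x$.
\end{definition}

For $n\in\mathbb N$, put
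\[
\rho_{n,c}:=\binom{c-1}{c-n}\lambda_{c,c-n}\quad(n+1<c<\infty),\qquad \rho_{n,\infty}:=\Lambda(\{1\}).
\]
We can now state the result of \cite[Theorem~2.4]{BLW}.

\begin{theorem}\label{thm}
Under Assumption~\ref{ass},
\begin{equation}\label{series}
h(x)=\sum_{n\ge0}x(1-x)^na_n,\qquad x\in[0,1],
\end{equation}
where $(a_n)_{n\ge0}$ is monotone decreasing and is the only solution of
\begin{equation}\label{system}
\begin{gathered}
\frac1n\sum_{n+1<c\le\infty}\rho_{n,c}\,(a_n-a_{c-1})+(\sigma+\theta)a_n=\sigma a_{n-1}+\theta\nu_1a_{n+1},\qquad n\ge1,\\
a_0=1,\qquad a_\infty:=\lim_{n\to\infty}a_n=0.
\end{gathered}
\end{equation}
\end{theorem}

Monotonicity is meant in the weak sense; for $\sigma=0$ one has $a_n=0$ for all $n\ge1$. For $\Lambda=\delta_0$, only $\rho_{n,n+2}=\binom{n+1}{2}$ contributes to the sum, and \eqref{system} becomes Fearnhead's recursion.

\section{The winner of a sample and its ancestor}\label{sec:winner}

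\begin{definition}[Winner]
The \emph{winner} of a list $(u_1,\dots,u_n)$ of typed lines is its first entry of type $0$, or $u_n$ if there is no such entry. Start the $\Lambda$-ASG from a list of $n$ lines, run it for time $r$, and assign types at its old end. We write $w_n(r)$ for the probability that the winner of the starting list has root type $0$.
\end{definition}

Equivalently, the winner is the first entry of type $0$ among $u_1,\dots,u_{n-1}$, and $u_n$ if there is none. So \emph{the type of the last entry does not affect who wins}. Note also that the parent at a branching event is the winner of the pair (incoming, continuing).

Let $L$ be the Markov chain on $\mathbb N$ with generator
\begin{equation}\label{gen}
\begin{split}
G_Lg(n)={}&\sum_{j=2}^n\binom nj\lambda_{n,j}\,[g(n-j+1)-g(n)]+n\sigma\,[g(n+1)-g(n)]\\
&+(n-1)\theta\nu_1\,[g(n-1)-g(n)]+\theta\nu_0\sum_{i=1}^{n-1}[g(i)-g(n)].
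\end{split}
\end{equation}
Like $K$, which is the special case $\theta=0$, it is dominated by a Yule process and does not explode.

\begin{proposition}\label{prop:winner}
For all $n\in\mathbb N$ and $r\ge0$,
\[
w_n(r)=\mathbb E_n\big[1-(1-x)^{L_r}\big].
\]
\end{proposition}

\begin{proof}
If no event occurs up to time $r$, the winner has root type $0$ exactly when some line is assigned type $0$. This has probability $1-(1-x)^n$.

Now condition on the first event and on its backward time $s<r$. Beyond the event we see a fresh $\Lambda$-ASG, run for time $r-s$. We claim that the conditional probability that the winner has root type $0$ is $w_m(r-s)$, with $m$ as listed below. In the first four cases, $v_i$ denotes the continuation of $u_i$ on the older side of the event. We exhibit a list of $m$ distinct older lines, determined by the event alone, from whose winner the winner of $(u_1,\dots,u_n)$ descends. The claim then follows by consistency.
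\begin{itemize}
\item \emph{Branching of $u_i$ into an incoming branch $v$ and a continuing branch $v'$}: $m=n+1$. The line $u_i$ descends from the winner of $(v,v')$, and it has type $0$ if and only if $v$ or $v'$ has. Take the list $(v_1,\dots,v_{i-1},v,v',v_{i+1},\dots,v_n)$.
\item \emph{Mutation of either kind on $u_n$}: $m=n$. The type of the last entry is irrelevant, so take $(v_1,\dots,v_n)$.
\item \emph{Deleterious mutation on $u_i$, $i<n$}: $m=n-1$. The line $u_i$ is neither of type $0$ nor last, so it cannot win. Take $(v_1,\dots,v_n)$ with $v_i$ omitted.
\item \emph{Beneficial mutation on $u_i$, $i<n$}: $m=i$. The winner is the first entry of type $0$ among $u_1,\dots,u_{i-1}$, and $u_i$ if there is none. Take $(v_1,\dots,v_i)$.
\item \emph{Merger of $j$ lines}: $m=n-j+1$. Number the older lines $v_1,\dots,v_m$ in the order in which their first descendants appear in $(u_1,\dots,u_n)$. Let $A$ be the event that they all have type~$1$. Outside $A$, the winner of $(u_1,\dots,u_n)$ descends from the first $v_i$ of type $0$, which is the winner of $(v_1,\dots,v_m)$. On $A$, the two winners are $u_n$ and $v_m$, and $u_n$ descends from some $v_k$, where $k$ is determined by the merger. Interchanging $v_k$ and $v_m$ preserves both the law of the older graph and the event $A$. Hence
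\[
\mathbb P(A,\ v_k\text{ has root type }0)=\mathbb P(A,\ v_m\text{ has root type }0),
\]
and the claim holds in this case too.
\end{itemize}

Let $q_{n,m}$ be the total rate of the events that lead from $n$ to $m$, and let $q_n:=\sum_mq_{n,m}$. By inspection, the $q_{n,m}$ are the jump rates in \eqref{gen}, supplemented by void jumps at rate $q_{n,n}=\theta$. We have shown that
\[
w_n(r)=e^{-q_nr}\big(1-(1-x)^n\big)+\int_0^re^{-q_ns}\sum_mq_{n,m}\,w_m(r-s)\,ds .
\]
Conditioning on the first jump of $L$ gives the same equation for $\mathbb E_n[1-(1-x)^{L_r}]$. Both solutions take values in $[0,1]$. Iterating the equation $k$ times therefore bounds their difference by the probability that $L$ makes at least $k$ jumps, void ones included, by time $r$. This tends to $0$ as $k\to\infty$, since $L$ does not explode.
\end{proof}

\begin{remark}
The line $v_k$ in the merger step corresponds to the immune line of \cite{LKBW,BLW}. A pathwise description of the ancestor has to carry its position along. For an identity between probabilities, one transposition moves it back to the end of the list.
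\end{remark}

To let $r\to\infty$ we need an equilibrium for $L$. Its existence is known (\cite[Lemma~2.4]{Foucart} for $\theta=0$; see also \cite{BLW,CM}), and we add a brief proof to keep the argument self-contained. We use Foster's criterion \cite{Tweedie}: an irreducible, non-explosive chain on $\mathbb N$ with generator $G$ is positive recurrent if there are $V\ge0$ and $\varepsilon>0$ such that $GV$ is finite everywhere and $GV\le-\varepsilon$ outside a finite set.

\begin{lemma}\label{lem:rec}
Under Assumption~\ref{ass}, $L$ is positive recurrent if $\sigma>0$, and is absorbed in $1$ if $\sigma=0$. In either case, $L_r$ converges in law to a unique stationary distribution $(\pi_n)_{n\in\mathbb N}$.
\end{lemma}

\begin{proof}
Mergers have positive total rate in every state $n\ge2$. This settles the case $\sigma=0$ and shows that $L$ is irreducible for $\sigma>0$. Take $V=\log$. Dropping the non-positive mutation terms in \eqref{gen}, we get
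\[
G_LV(n)\le\sigma-\int\varphi_n\,d\Lambda,\qquad
\varphi_n(z):=\sum_{j=2}^n\binom njz^{j-2}(1-z)^{n-j}\log\frac n{n-j+1}\ge0 .
\]
We have $\varphi_n(0)=\binom n2\log\frac n{n-1}\to\infty$. For $z>0$, we have $z^2\varphi_n(z)=\mathbb E[-\log(1-(B_n-1)^+/n)]$, where $B_n$ is binomial with parameters $n$ and $z$. The law of large numbers and Fatou's lemma give $\liminf_n\varphi_n(z)\ge-\log(1-z)/z^2$. Applying Fatou's lemma again, now for $\Lambda$, we obtain $\limsup_nG_LV(n)\le\sigma-\sigma^*<0$, and Foster's criterion applies.
\end{proof}

From now on, let
\begin{equation}\label{tails}
a_n:=\sum_{\ell>n}\pi_\ell,\qquad n\ge0.
\end{equation}

\begin{corollary}\label{cor:series}
The representation \eqref{series} holds with the coefficients \eqref{tails}.
\end{corollary}

\begin{proof}
In the stationary graph, with types assigned at time $0$, pick one of the lines at forward time $t$ at random. By the Markov property and consistency, it has root type $0$ with probability $w_1(t)$. If there is a bottleneck in $[0,t]$, its ancestor at time $0$ lies on the immortal line. The probability of such a bottleneck tends to $1$ as $t\to\infty$. Hence, by Proposition~\ref{prop:winner} and Lemma~\ref{lem:rec},
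\[
h(x)=\lim_{t\to\infty}w_1(t)=\sum_{\ell\ge1}\pi_\ell\big(1-(1-x)^\ell\big)
=\sum_{\ell\ge1}\pi_\ell\sum_{n=0}^{\ell-1}x(1-x)^n=\sum_{n\ge0}x(1-x)^na_n.\qedhere
\]
\end{proof}

\section{An application of flux balance}\label{sec:flux}

In equilibrium, $L$ leaves the set $\{1,\dots,n\}$ at the same rate as it enters it. To see that this is \eqref{system}, we need the rate of entry through mergers. The following is \cite[Lemma~2.4]{Henard}, with atoms of $\Lambda$ at $0$ and $1$ admitted.

\begin{lemma}\label{lem:rate}
For $\ell>n\ge1$, mergers take $L$ from $\ell$ into $\{1,\dots,n\}$ at rate $\sum_{\ell<c\le\infty}\rho_{n,c}$. In particular, $0<\sum_{n+1<c\le\infty}\rho_{n,c}<\infty$.
\end{lemma}

\begin{proof}
The rate in question is $\sum_{j=\ell-n+1}^\ell\binom\ell j\lambda_{\ell,j}$. So it suffices to integrate the identity
\[
\sum_{j=\ell-n+1}^\ell\binom\ell jz^{j-2}(1-z)^{\ell-j}
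=\sum_{\ell<c<\infty}\binom{c-1}{c-n}z^{c-n-2}(1-z)^n+\mathbf 1_{\{z=1\}}
\]
against $\Lambda$. For $0<z<1$, either side multiplied by $z^2$ is the probability that, in Bernoulli trials with success probability $z$, the $n$th failure comes after trial $\ell$. For $z=1$ both sides equal $1$, and for $z=0$ both equal $\binom{n+1}2\mathbf 1_{\{\ell=n+1\}}$. Finally, $\ell=n+1$ gives the total merger rate of $n+1$ lines, which is positive and finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Corollary~\ref{cor:series}, \eqref{series} holds with the coefficients \eqref{tails}. As tail probabilities, they decrease from $a_0=1$ to $a_\infty=0$.

Fix $n\ge1$. The chain leaves $\{1,\dots,n\}$ only from $n$, at rate $n\sigma$. It enters this set from $\ell>n$ by a merger, by a beneficial mutation (at rate $n\theta\nu_0$), or, if $\ell=n+1$, by a deleterious mutation (at rate $n\theta\nu_1$). Summing the stationarity equations of the states $1,\dots,n$ and using Lemma~\ref{lem:rate}, we find
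\[
n\sigma\pi_n=\sum_{\ell>n}\pi_\ell\sum_{\ell<c\le\infty}\rho_{n,c}+n\theta\nu_0\sum_{\ell>n}\pi_\ell+n\theta\nu_1\pi_{n+1}.
\]
Interchange the two non-negative sums and use $\sum_{n<\ell<c}\pi_\ell=a_n-a_{c-1}$. After division by $n$, this gives
\begin{equation}\label{balance}
\sigma(a_{n-1}-a_n)=\frac1n\sum_{n+1<c\le\infty}\rho_{n,c}\,(a_n-a_{c-1})+\theta\nu_0a_n+\theta\nu_1(a_n-a_{n+1}),
\end{equation}
which is the equation in \eqref{system}, rearranged.

For uniqueness, let $(d_n)$ be the difference of two solutions of \eqref{system}. It satisfies \eqref{balance}, with $d_0=0$ and $d_n\to d_\infty=0$. Suppose that some $d_n$ is positive. Then the sequence attains its maximum, and there is a largest index $n\ge1$ at which it does so. At this index, the left-hand side of \eqref{balance} is at most $0$. The right-hand side is strictly positive, because $d_n>0$, because $d_n>d_k$ for all $n<k\le\infty$, and because the $\rho_{n,c}$ do not all vanish. This contradiction shows that $d_n\le0$ for all $n$. The same argument applies to $(-d_n)$, so the two solutions agree.
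\end{proof}

\end{document}
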